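\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\space}{\hfill $\blacksquare$\par}

\newcommand\A{\mathbb{A}}
\newcommand\G{\mathcal{G}}
\newcommand\F{\mathcal{F}}
\newcommand\LL{\mathcal{L}}
\newcommand\ord{\textup{ORD}}
\newcommand\tc{\textup{TC}}
\newcommand\tr{\textup{tr}}
\newcommand\nd{\textup{nd}}
\newcommand\lab{\textup{lab}}
\newcommand\wf{\textup{wf}}
\newcommand\fin{\textup{fin}}
\newcommand\ZFU{\textup{ZFU}}
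\newcommand\DC{\textup{DC}}
\newcommand\Lv{\mathsf{L}}
\newcommand\Lw{\mathsf{L}^{+}}
\newcommand\Dd{\mathsf{D}}
\renewcommand{\restriction}{\mathord{\upharpoonright}}

\title{\textbf{Reflection Principles in ZFU at Every Level}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In set theory with urelements, the Axiom of Choice makes Collection and the full and partial Reflection Principles equivalent to a single sentence. We show that without choice they are separated at every level of the L\'evy hierarchy. Fix $n$ and an infinite cardinal $\kappa$. Every combination of Collection, partial reflection, supertransitive partial reflection and full reflection that respects the trivial implications holds in a model of $\ZFU + \DC_\kappa$ with $\Sigma_n$-reflection. Hence none of these schemes is finitely axiomatizable over the schemes that do not imply it, and no sentence is necessary and sufficient for Collection to yield Reflection. In particular, Collection, supertransitive partial reflection and $\DC_\kappa$ together do not imply Reflection.
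\end{abstract}

\maketitle

\section{Introduction}
The reflection theorem of L\'evy and Montague says that no first-order property distinguishes the universe of ZF from all of its transitive subsets. Its proof climbs the cumulative hierarchy, and it breaks down when there may be a proper class of urelements. In ZF with urelements (ZFU), the theorem splits into several schemes. The strongest is the Reflection Principle.
\begin{itemize}
\item [] (RP) $\forall x \exists t\, (x \subseteq t \land t \text{ is transitive} \land \forall \bar v \in t\, (\varphi(\bar v) \leftrightarrow \varphi^t(\bar v)))$.
\end{itemize}
The two partial reflection principles ask only that a true statement hold in a set. A transitive set is \textit{supertransitive} if all subsets of its members belong to it.
\begin{itemize}
\item [] (RP$^\sim$) $\forall x\, (\varphi (x) \rightarrow \exists t\, (x \in t \land t \text{ is supertransitive} \land \varphi^t(x)))$.
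\item [] (RP$^-$) $\forall x\, (\varphi (x) \rightarrow \exists t\, (x \in t \land t \text{ is transitive} \land \varphi^t(x)))$.
\end{itemize}
The fourth scheme is the Collection Principle.
\begin{itemize}
\item [] (Collection) $\forall w, p\, (\forall x \in w\, \exists y\, \varphi(x, y, p) \rightarrow \exists v\, \forall x \in w\, \exists y \in v\, \varphi(x, y, p))$.
\end{itemize}
RP implies the other three \cite[Section 3]{GY}, and RP$^\sim$ implies RP$^-$.

With choice, all four schemes reduce to one statement about the supply of urelements. \textit{Plenitude} says that every ordinal is equinumerous to a set of urelements. \textit{Tail} says that among the sets of urelements disjoint from any given set of urelements, there is one into which all the others inject. The following is due to Yao \cite[Section 2]{Yao}.
\begin{theorem*}
Over ZFU with the Axiom of Choice, each of the four schemes is equivalent to the sentence Plenitude $\lor$ Tail. \qed
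\end{theorem*}

Glazer and Yao \cite{GY} showed that choice is needed here. Over ZFU, Collection does not imply RP$^-$, Collection $\land$ RP$^-$ does not imply RP$^\sim$, and RP$^\sim$ does not imply Collection. They also showed that Collection implies RP under either Tail or Small Violations of Choice (SVC).

These results leave three questions. Does Collection $\land$ RP$^\sim$ imply RP? Does some level $\DC_\kappa$ of dependent choice restore the equivalences? And can the schemes still be characterized by single sentences? For example, one would like to weaken Tail $\lor$ SVC to a condition that is both necessary and sufficient for Collection to yield RP. We answer all three questions negatively.

\begin{maintheorem}\label{main1}
Let $n$ be a natural number and $\kappa$ an infinite cardinal. Choose one of
\begin{enumerate}
\item[(a)] RP$^-$ fails;
\item[(b)] RP$^-$ holds and RP$^\sim$ fails;
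\item[(c)] RP$^\sim$ holds and RP fails;
\end{enumerate}
and choose whether Collection holds or fails. In ZFC one can define a model $M$ of $\ZFU + \DC_\kappa$, whose pure sets are those of the ambient universe, which realizes these choices. Moreover,
\begin{enumerate}
\item $M$ satisfies RP for every $\Sigma_n$ formula; and
\item $M$ satisfies the same $\Sigma_n$ sentences as some model of $\ZFU + \DC_\kappa + \textup{RP}$.
\end{enumerate}
\end{maintheorem}

In the next statement, $\kappa$ is $\omega$, $\omega_1$, or any other infinite cardinal given by a fixed definition in the pure sets. A set of sentences has \textit{bounded complexity} if for some $n$ all of its members are $\Sigma_n$.

\begin{maintheorem}\label{main2}
Assume ZF is consistent. Let $\Gamma$ be any set of theorems of $\ZFU + \DC_\kappa + \textup{RP}$ of bounded complexity. The following implication diagram is complete over $\ZFU + \DC_\kappa + \Gamma$.
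\begin{center}
\begin{tikzpicture}[yscale=0.65,xscale=0.9,>=stealth]
\node (A) at (0,6) {RP};
\node (B) at (0,4) {Collection $\land$ RP$^\sim$};
\node (C) at (-2,2) {Collection $\land$ RP$^-$};
\node (D) at (2,2) {RP$^\sim$};
\node (E) at (-2,0) {Collection};
\node (F) at (2,0) {RP$^-$};
\draw[->] (A)--(B);
\draw[->] (B)--(C);
\draw[->] (B)--(D);
\draw[->] (C)--(E);
\draw[->] (C)--(F);
\draw[->] (D)--(F);
\end{tikzpicture}
\end{center}
Consequently, none of the four schemes can be axiomatized by sentences of bounded complexity over $\ZFU + \DC_\kappa$ together with the schemes that do not imply it. In particular, none is finitely axiomatizable over that theory.
\end{maintheorem}

\noindent The case $\Gamma = \emptyset$ already contains the three non-implications of \cite{GY} quoted above. The theorem is sharp along the hierarchy of dependent choice, because $\forall \kappa\, \DC_\kappa$ is equivalent to the Axiom of Choice \cite[Chapter 8]{Jech}.

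All six models come from one construction, given in Section \ref{section:trees}. Urelements are attached to the nodes of a class tree in such a way that the tree can be recovered from their cardinalities. Some nodes are \textit{live}. Every live node has a live child, but no set involves an infinite live branch, and this refutes RP. The live nodes are hidden among nodes of very high rank, from which no $\Sigma_n$ formula can distinguish them. In Section \ref{section:independence} we switch the other three schemes on and off by varying the parameters of the construction.

Several ingredients have earlier sources. Restricting kernels goes back to L\'evy \cite{Levy}. Proving partial reflection by copying a model into itself is the method of \cite{GY}. Well-founded subtrees are the supports in Jensen's model of countable choice without dependent choice (see \cite[Chapter 8]{Jech}), and Friedman, Gitman and Kanovei \cite{FGK} used them to refute reflection in ZFC without Powerset. Kanovei and Lyubetsky \cite{KL} obtained level-by-level separations of choice schemes in second-order arithmetic. Our refutation of RP$^-$ follows Freund's observation \cite[Section 1]{Freund} that partial reflection yields induction along suitably absolute class relations that are well-founded on sets.

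\subsection{Preliminaries}
We follow the conventions of \cite{GY}. The language has $\in$ and a predicate $\A$ for urelements, and ZFU includes Replacement but not Collection. The \textit{kernel} $\ker(x)$ is the set of urelements in $\tc(\{x\})$. For a set $A$ of urelements, $V_0(A) = A$ and $V_{\alpha+1}(A) = P(V_\alpha(A)) \cup A$, with unions at limits. The L\'evy hierarchy is defined as usual, with $\A(x)$ counted as atomic. $\DC_\kappa$ says that whenever $R \subseteq X^{<\kappa} \times X$ relates every $s \in X^{<\kappa}$ to something, there is an $f : \kappa \to X$ with $\langle f \restriction \alpha, f(\alpha)\rangle \in R$ for all $\alpha < \kappa$.

We work in ZFC. Given a definable class of indices, $U$ denotes the universe built over one urelement for each index, coded in the pure sets as in \cite[Section 2]{HY}. In $U$ we may use choice, and we may use Collection for formulas that mention the indexing. An injection $f$ between classes of urelements extends to sets by $f(x) = \{f(y) \mid y \in x\}$, and the extension is an isomorphism between the universes built over its domain and its range. We use the following form of the reflection theorem \cite[Theorem IV.7.5]{Kunen}.

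\begin{prop}\label{prop:LM}
Let $\langle M_\lambda \mid \lambda \in \ord\rangle$ be a definable increasing sequence of sets, continuous at limits, with union $M$. Any finitely many formulas are absolute between $M_\lambda$ and $M$ for arbitrarily large $\lambda$. \qed
\end{prop}

\section{Tree models}\label{section:trees}
Fix $n$ and $\kappa$. Let $m = n+2$, and let $\theta$ be a limit cardinal of cofinality greater than $\kappa$, for instance $\aleph_{\kappa^+}$.

\subsection{Permutation models over a tree}
\begin{definition}
A \textit{ranked label} is either a pair $(i, \alpha)$ with $i < m$ and $\alpha \in \ord$, or the pair $\ast = (m, 0)$. Ranked labels are ordered lexicographically. There are three further labels $\Lv$, $\Lw$ and $\Dd$. The \textit{level} of a ranked label is its first entry, and the three further labels have level $m$.
\begin{enumerate}
\item A ranked label \textit{permits} the ranked labels below it.
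\item $\Lv$ permits $\Lv$ and the ranked labels below $\ast$.
\item $\Lw$ permits $\Lw$, $\Dd$ and the ranked labels below $\ast$.
\item $\Dd$ permits $\Dd$ and all ranked labels.
\end{enumerate}
For a label $\ell$, the tree $T(\ell)$ is the class of finite sequences $\langle (\ell_1, \eta_1), \dots, (\ell_d, \eta_d)\rangle$ such that each \textit{index} $\eta_k$ is an ordinal, $\ell$ permits $\ell_1$, and each $\ell_k$ permits $\ell_{k+1}$. The label $\lab(u)$ of such a node $u$ is $\ell_d$, and the empty sequence, the root, has label $\ell$. The level of a node is that of its label.
\end{definition}

We write $u < v$ when $u$ is a proper initial segment of $v$. Only four trees will be used, and they come in two pairs: $T(\ast)$ is the \textit{companion} of $T(\Lv)$, and $T(\Dd)$ is the companion of $T(\Lw)$. A node is \textit{live} if its label is $\Lv$ or $\Lw$, and \textit{wide} if its label is $\Lw$ or $\Dd$. The parent of a live node is live, and the parent of a wide node is wide. For $j < m$, every label of level greater than $j$ permits every ranked label of level at most $j$.

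\begin{definition}
A \textit{subtree} is a nonempty set of nodes closed under initial segments. It is $\wf$-\textit{small} if it has no infinite branch of live nodes. It is $\fin$-\textit{small} if it has only finitely many live nodes.
\end{definition}

\noindent In either sense, finite subtrees are small, and smallness is preserved by finite unions, by passing to subtrees, and by adding nodes that are not live. Every subtree of a companion tree is small. Since ranked labels decrease along branches, a small subtree of $T(\Lv)$ or $T(\ast)$ has no infinite branch at all.

\begin{definition}
Let $T = T(\ell)$, $\mu \in \{1, \ord\}$ and $\sigma \in \{\wf, \fin\}$.
\begin{enumerate}
\item The urelements are the triples $a = (v, b, \xi)$ with $v \in T$, $b \in \theta^{|v|}$ and $\xi < \mu$. We call $v$ the node of $a$.
\item The \textit{coordinates} of $a$ are the pairs $(v \restriction (k+1), b(k))$ for $k < |v|$. They form a finite set $c(a)$. A pair $(u, \beta)$ is a coordinate \textit{at} $u$ with \textit{value} $\beta$.
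\item $\G$ is the class of functions $g$ that assign a permutation $g_u$ of $\theta$ to each node $u$ in some set. We let $g_u$ be the identity at all other nodes. Such a $g$ sends $(u, \beta)$ to $(u, g_u(\beta))$. It acts on urelements through their coordinates, and hence it acts on $U$.
\item A set $E$ of coordinates \textit{supports} $x$ if $|E| < \theta$ and every $g \in \G$ that fixes $E$ pointwise fixes $x$. An object $x$ is \textit{hereditarily supported} if every member of $\tc(\{x\})$ has a support.
\item The \textit{trace} $\tr(x)$ is the least subtree containing the nodes of all urelements in $\ker(x)$.
\item $M(\ell, \mu, \sigma) = \{x \mid x \text{ is hereditarily supported} \land \tr(x) \text{ is $\sigma$-small}\}$.
\end{enumerate}
\end{definition}

\noindent Below, $M$ is one of these models and ``small'' means $\sigma$-small. The companion of $M$ is the model over the companion tree with the same $\mu$ and $\sigma$. For a subtree $W$, let $M[W] = \{x \in M \mid \tr(x) \subseteq W\}$. Every $g \in \G$ preserves traces and takes supported objects to supported objects, so it is an automorphism of $M$. Any two coordinates of one urelement lie at distinct comparable nodes.

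\begin{lemma}\label{lemma:supports}\
\begin{enumerate}
\item If $E$ supports a urelement $a$, then $c(a) \subseteq E$. Hence if $E$ supports a function $f$, and $a$ and $f(a)$ are urelements, then $c(f(a)) \subseteq E \cup c(a)$.
\item Let $X \in M$ be a set of urelements. If $\bigcup_{a \in X} c(a)$ has size less than $\theta$, then all subsets, enumerations and well-orderings of $X$ belong to $M$. Otherwise $X$ has no linear order in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $(u, \beta) \in c(a) - E$, where $|E| < \theta$. Pick $\beta' \neq \beta$ with $(u, \beta') \notin E$, and let $g$ swap these two coordinates. Then $g$ fixes $E$ pointwise and swaps $a$ with another urelement. This proves the first sentence of (1). The second follows because $E \cup c(a)$ supports $f(a)$. It also shows that a support of a linear order on $X$ contains all coordinates of all members of $X$. Finally, if these coordinates form a set of size less than $\theta$, that set supports every object whose kernel is contained in $X$.
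\end{proof}

\begin{theorem}\label{thm:ZFU}
$M \models \ZFU + \DC_\kappa$.
\end{theorem}
\begin{proof}
$M$ is transitive and contains all pure sets and all urelements. This gives Extensionality, Foundation and Infinity. A set obtained by Pairing, Union, Powerset or Separation in $M$ is supported by the union of supports of the parameters, and its trace lies in the union of their traces. So these axioms hold.

For Replacement, first note that the transposition $\tau$ of two urelements $a, a'$ is an automorphism of $M$. Indeed, if $E$ supports $x$, then $E \cup c(a) \cup c(a')$ supports $\tau x$, and $\tr(\tau x) - \tr(x)$ is finite. Now suppose $M \models \forall x \in w\, \exists ! y\, \varphi(x, y, p)$, and let $v$ be the set of witnesses. Any common support of $w$ and $p$ supports $v$. Suppose a witness $y$ had some $a \in \ker(y) - (\ker(w) \cup \ker(p))$. Transposing $a$ with a urelement outside all three kernels would give a second witness for the same $x$. So $\ker(v) \subseteq \ker(w) \cup \ker(p)$, and $v \in M$.

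Let $X \in M$. Every sequence in $U$ of at most $\kappa$ members of $X$ has a support, since $\textup{cf}(\theta) > \kappa$, and its trace lies in $\tr(X)$. So it belongs to $M$, and $\DC_\kappa$ follows from choice in $U$.
\end{proof}

Let $\A_\alpha$ be the set of urelements $(v, b, \xi)$ with $v \in V_\alpha$ and $\xi < \alpha$. Define
$$M_\lambda = M \cap \bigcup_{\alpha < \lambda} V_\alpha(\A_\alpha).$$
Proposition \ref{prop:LM} applies to this hierarchy. Each $M_\lambda$ is transitive, is supported by $\emptyset$, and contains every subset in $M$ of each of its members. For $\lambda > 0$ its trace lies in the subtree $T \cap V_\lambda$.

\begin{lemma}\label{lemma:companion}
The models over the companion trees satisfy RP.
\end{lemma}
\begin{proof}
All subtrees are small, so every $M_\lambda$ belongs to $M$. Apply Proposition \ref{prop:LM}.
\end{proof}

An \textit{embedding} of a subtree $W \subseteq T$ into a tree $T'$ is an injection $f$ that preserves lengths and commutes with taking initial segments. It need not preserve labels. It acts on urelements with nodes in $W$ by $(v, b, \xi) \mapsto (f(v), b, \xi)$, and hence on all objects with trace in $W$.

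\begin{lemma}\label{lemma:embeddings}
Let $f : W \to T'$ be an embedding.
\begin{enumerate}
\item $f$ is an isomorphism between the hereditarily supported objects with trace in $W$ and those with trace in $f[W]$. Moreover, $\tr(f(x)) = f[\tr(x)]$.
\item Let $W' \supseteq W$ be a subtree of $T$. Suppose a label $\ell'(u)$ is assigned to every $u \in W'$, so that $\ell'(u) = \lab(f(u))$ for $u \in W$, and $\ell'(p)$ permits $\ell'(u)$ whenever $u \in W' - W$ has parent $p$. Then $f$ extends to an embedding $f'$ of $W'$ with $\lab(f'(u)) = \ell'(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The action of $g$ on an object with trace in $W$ depends only on the $g_u$ with $u \in W$. So if $E$ supports $x$, then $\{(f(u), \beta) \mid (u, \beta) \in E,\ u \in W\}$ supports $f(x)$. The same applies to $f^{-1}$.

(2) For $u \in W' - W$, choose distinct ordinals $\eta(u)$ that do not occur as indices in $f[W]$. By recursion, let $f'(u) = f'(p)^\frown \langle(\ell'(u), \eta(u))\rangle$, where $p$ is the parent of $u$.
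\end{proof}

\subsection{Reflection for $\Sigma_n$ formulas}
In this subsection, $T$ and $T'$ are trees from the same pair, possibly equal, and $M$ and $M'$ are the models over them with the same $\mu$ and $\sigma$.

\begin{definition}
Let $j \leq m$. An embedding $f : W \to T'$ is $j$-\textit{good} if for every $u \in W$, either $u$ and $f(u)$ have the same label, or they both have level at least $j$ and are both wide or both not wide.
\end{definition}
\noindent Inverses and restrictions of $j$-good embeddings are $j$-good, and $(j+1)$-good embeddings are $j$-good. The map sending the root of $T$ to the root of $T'$ is $m$-good.

\begin{lemma}\label{lemma:extension}
Let $j < m$, let $f : W \to T'$ be $(j+1)$-good, and let $W' \supseteq W$ be a small subtree of $T$. Then $f$ extends to a $j$-good embedding of $W'$ that sends no node of $W' - W$ to a live node.
\end{lemma}
\begin{proof}
Let $Z$ be the set of nodes in $W' - W$ that have level at least $j$ and are not wide. Then $Z$ contains no infinite chain. In the first pair of trees this holds because $W'$ is small. In the second pair it holds because the nodes of $Z$ have ranked labels. So for $u \in Z$ we can define
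$$r(u) = \sup\{r(v) + 1 \mid v \in Z \text{ is a child of } u\}.$$
By induction on $\alpha$, if $u \in Z$ has label $(j, \alpha)$, then $r(u) \leq \alpha$. Let $\ell'(u) = \lab(f(u))$ for $u \in W$, and for $u \in W' - W$ let
$$\ell'(u) = \begin{cases} \Dd & \text{if $u$ is wide,} \\ (j, r(u)) & \text{if } u \in Z, \\ \lab(u) & \text{if $u$ has level less than $j$.} \end{cases}$$

\begin{claim}
If $u \in W' - W$ has parent $p$, then $\ell'(p)$ permits $\ell'(u)$.
\end{claim}
\begin{claimproof}
If $u$ is wide, then so is $p$. Hence $\ell'(p)$ is $\Lw$ or $\Dd$, and both permit $\Dd$.

Suppose $u$ is not wide. Then $\ell'(u)$ is a ranked label of level at most $j$, so we are done if $\ell'(p)$ has level greater than $j$. Assume it does not. If $p \in Z$, then $\ell'(p) = (j, r(p))$, while $\ell'(u)$ either has level less than $j$ or equals $(j, r(u))$ with $r(u) < r(p)$. If $p \notin Z$, then $\ell'(p) = \lab(p)$; for $p \in W$ this uses that $f$ is $(j+1)$-good. In this case $\lab(p)$ and $\lab(u)$ are ranked labels of level at most $j$, and the bound on $r$ gives $\ell'(u) \leq \lab(u) < \lab(p)$.
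\end{claimproof}

\noindent The extension given by Lemma \ref{lemma:embeddings} (2) is as required.
\end{proof}

\begin{lemma}\label{lemma:transfer}
Let $f : W \to T'$ be an embedding with $W$ and $f[W]$ small, and let $\bar x \in M[W]$. Then
$$M \models \varphi(\bar x) \iff M' \models \varphi(f(\bar x))$$
in each of the following cases.
\begin{enumerate}
\item $f$ is $j$-good, where $j \leq m$, and $\varphi$ is $\Sigma_j$.
\item $T = T'$, $f$ preserves labels, and $\varphi$ is arbitrary.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $j$. By Lemma \ref{lemma:embeddings} (1), $f$ is an isomorphism between the transitive classes $M[W]$ and $M'[f[W]]$. This settles $j = 0$.

Let $f$ be $(j+1)$-good, and let $\varphi$ be $\exists \bar y\, \psi$ with $\psi \in \Pi_j$. Suppose $M \models \psi(\bar x, \bar y)$. By Lemma \ref{lemma:extension}, $f$ has a $j$-good extension $f'$ to the small subtree $W \cup \tr(\bar y)$. The range of $f'$ has no live nodes outside $f[W]$, so it is small. The induction hypothesis gives $M' \models \psi(f(\bar x), f'(\bar y))$. For the converse, apply the same argument to $f^{-1}$.

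(2) By Lemma \ref{lemma:embeddings} (2), a label-preserving embedding extends to a label-preserving embedding of any larger subtree. Such embeddings take small subtrees to small subtrees. So the same induction runs through all levels of the L\'evy hierarchy.
\end{proof}

\begin{theorem}\label{thm:low}
Let $M$ be a model over $T = T(\Lv)$ or $T = T(\Lw)$, and let $M'$ be its companion.
\begin{enumerate}
\item $M$ and $M'$ satisfy the same $\Sigma_m$ formulas with pure parameters.
\item $M$ satisfies RP for every $\Sigma_n$ formula.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply Lemma \ref{lemma:transfer} to the map between the roots.

(2) Let $\varphi$ be $\Sigma_n$, let $x \in M$, and put $W = \tr(x)$. By Lemma \ref{lemma:extension}, the map between the roots extends to an $(n+1)$-good embedding $f$ of $W$ into the companion tree $T'$. Choose $\lambda$ such that $f(x) \in M'_\lambda$ and $\varphi$ is absolute between $M'_\lambda$ and $M'$. By Lemma \ref{lemma:extension} again, $f^{-1}$ extends to an $n$-good embedding $e : T' \cap V_\lambda \to T$ whose range has no live nodes outside $W$. This range is small, so $t = e(M'_\lambda)$ belongs to $M$. It is transitive and contains $x$. For $\bar y \in M'_\lambda$,
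$$t \models \varphi(e(\bar y)) \iff M'_\lambda \models \varphi(\bar y) \iff M' \models \varphi(\bar y) \iff M \models \varphi(e(\bar y)),$$
where the last step is Lemma \ref{lemma:transfer}.
\end{proof}

\subsection{Defining the tree}
From now on, $M$ is a model over $T(\Lv)$ or $T(\Lw)$. We show that formulas of high complexity recover the live nodes.

Call a set of urelements in $M$ \textit{tiny} if it has size less than $\theta$ in $U$. By Lemma \ref{lemma:supports} (2), this holds just in case it injects in $M$ into an ordinal below $\theta$. So the following notion is definable in $M$ from $\theta$.

\begin{definition}
A \textit{line} is a set of urelements in $M$ that is not tiny and is not, in $M$, the union of two disjoint sets that are not tiny.
\end{definition}

If $a$ has a coordinate at $u$, let $X(a, u)$ be the set of urelements obtained from $a$ by giving that coordinate an arbitrary value. This set is supported by $c(a)$ and has finite trace, so it belongs to $M$.

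\begin{lemma}\label{lemma:lines}
Every $X(a, u)$ is a line. Conversely, every line $X$ differs by a tiny set from some $X(a, u)$, and $u$ is determined by $X$.
\end{lemma}
\begin{proof}
Suppose $E \supseteq c(a)$ supports $Y \subseteq X(a, u)$. Then $Y$ contains either all or none of the members whose coordinate at $u$ lies outside $E$. So $Y$ or its complement is tiny.

Let $X$ be a line with support $E$. If all coordinates of its members were in $E$, then $X$ could be split in $M$ by Lemma \ref{lemma:supports} (2). So some $a \in X$ has a coordinate outside $E$, say at $u$. Then $X$ contains every member of $X(a, u)$ whose coordinate at $u$ is outside $E$. Since $X$ is a line, $X - X(a, u)$ is tiny. Finally, if $u \neq u'$, then $X(a, u) \cap X(a', u')$ has at most one member.
\end{proof}

\noindent We write $\nd(X)$ for this node $u$, and say that $X$ is live, or has a given level, when $\nd(X)$ does. Note that $\nd(X) \in \tr(X)$, and that every node other than the root is $\nd(X)$ for some line $X$.

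\begin{lemma}\label{lemma:definable}
The following relations on lines are definable in $M$ from $\theta$.
\begin{enumerate}
\item $\nd(X) = \nd(Y)$.
\item $\nd(X) < \nd(Y)$.
\item $X$ has level at least $i$, for each $i \leq m$.
\item $X$ is live.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ and $Y$ differ by tiny sets from $X(a, u)$ and $X(a', v)$.

(1) We claim that $u = v$ if and only if some non-tiny subset of $X$ injects into $Y$ in $M$. If $u = v$, match the members with equal coordinates at $u$. Conversely, let $f$ be such an injection, with support $E \supseteq c(a) \cup c(a')$. After discarding a tiny set we can choose $x \in X(a, u)$ in its domain such that $f(x) \in X(a', v)$ and the coordinate of $f(x)$ at $v$ is outside $E$. By Lemma \ref{lemma:supports} (1), this coordinate belongs to $c(x) - E$. So it is at $u$.

(2) We first claim that $u$ and $v$ are distinct and comparable if and only if there are non-tiny $X_0 \subseteq X$ and $Y_0 \subseteq Y$ such that $X_0 \times Y_0$ is equinumerous in $M$ to a set of urelements.

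Suppose $u < v$, and take $X_0 = X \cap X(a, u)$ and $Y_0 = Y \cap X(a', v)$. Send $\langle x, y\rangle$ to the urelement $(v, b, 0)$ which agrees with $x$ at $u$, agrees with $y$ at $v$, and has value $0$ elsewhere. This injection belongs to $M$.

Conversely, let $f$ be an injection of $X_0 \times Y_0$ into the urelements, with support $E \supseteq c(a) \cup c(a')$. Choose $x \in X_0 \cap X(a, u)$ and $y \in Y_0 \cap X(a', v)$ so that the coordinate of $x$ at $u$ and the coordinate of $y$ at $v$ are distinct and outside $E$. Since $E \cup c(f(x, y))$ supports $x$ and $y$, both of these are coordinates of the urelement $f(x, y)$. So $u$ and $v$ are distinct and comparable.

Now $u < v$ if and only if $u$ and $v$ are distinct and comparable, and every non-root node comparable with $v$ is comparable with $u$. The last clause fails when $v < u$, because $v$ then has a child incomparable with $u$. This proves (2), and it follows that the child relation is definable too.

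(3) The case $i = 0$ is trivial. Assume the result for some $i < m$. An \textit{$i$-ladder} is a set $Z \in M$ of pairs $\langle Y, \beta\rangle$, each consisting of a line of level at least $i$ and an ordinal, with the following property: if $\langle Y, \beta\rangle \in Z$ and $\gamma < \beta$, then $\langle Y', \gamma\rangle \in Z$ for some $Y'$ with $\nd(Y) < \nd(Y')$. We claim that $X$ has level greater than $i$ if and only if for every ordinal $\alpha$, the pair $\langle X, \alpha\rangle$ belongs to an $i$-ladder.

By induction on $\beta$, if $\langle X, \alpha\rangle$ belongs to an $i$-ladder and $\nd(X)$ has label $(i, \beta)$, then $\alpha \leq \beta$. Since lines of level less than $i$ occur in no $i$-ladder, this proves one direction. For the other, suppose $u = \nd(X)$ has level greater than $i$. Consider all nodes
$$v = u^\frown\langle((i, \beta_1), 0), \dots, ((i, \beta_k), 0)\rangle, \qquad \alpha > \beta_1 > \dots > \beta_k,\quad k \geq 1.$$
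Let $Z$ consist of $\langle X, \alpha\rangle$ and the pairs $\langle X((v, b, 0), v), \beta_k\rangle$ for all such $v$ and all $b \in \theta^{|v|}$. Any support of $X$ supports $Z$, and $\tr(Z) - \tr(X)$ has no live nodes. So $Z \in M$, and it is an $i$-ladder.

(4) A node has label $\ast$ if and only if it has level $m$ and has no child of level $m$. A node is live if and only if it has level $m$ and neither it nor any of its children has label $\ast$.
\end{proof}

\section{Independence results}\label{section:independence}
We prove that the following hold, for either choice of $\sigma$.
\begin{enumerate}
\item $M(\Lv, 1, \sigma)$ fails RP$^-$.
\item $M(\Lv, \ord, \sigma)$ satisfies RP$^-$ and fails RP$^\sim$.
\item $M(\Lw, 1, \sigma)$ satisfies RP$^\sim$ and fails RP.
\end{enumerate}
We begin by showing that $\sigma$ alone decides Collection.

\subsection{Collection}
\begin{theorem}\label{thm:collection}
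$M \models$ Collection if and only if $\sigma = \wf$.
\end{theorem}
\begin{proof}
Let $\sigma = \fin$. For every $k < \omega$, there is in $M$ a sequence of $k$ live lines with increasing nodes. This statement is expressible in $M$ by Lemma \ref{lemma:definable}. A set containing such a sequence for every $k$ would have infinitely many live nodes in its trace. So Collection fails.

Let $\sigma = \wf$, and suppose $M \models \forall x \in w\, \exists y\, \varphi(x, y, p)$. Put $W = \tr(w) \cup \tr(p)$. In $U$, choose a witness $y_x$ for each $x \in w$, and let $W_x = W \cup \tr(y_x)$. As in the proof of Lemma \ref{lemma:embeddings} (2), extend the identity on $W$ to label-preserving embeddings $f_x$ of the $W_x$, using disjoint sets of new indices for different $x$. By Lemma \ref{lemma:transfer} (2), $M \models \varphi(x, f_x(y_x), p)$.

Let $W^* = W \cup \bigcup_{x \in w} f_x[W_x]$. A branch of $W^*$ either stays in $W$, or leaves $W$ at a node whose last index belongs to exactly one $x$. In the second case the whole branch lies in $f_x[W_x]$. So $W^*$ has no infinite live branch. Choose $\lambda$ such that every $f_x(y_x)$ is in $M_\lambda$. Then $M_\lambda \cap M[W^*]$ is supported by $\emptyset$ and has small trace. It therefore belongs to $M$, and it contains a witness for every $x \in w$.
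\end{proof}

\subsection{Collection $\not\to$ RP$^-$}
Let $M$ be a model over $T(\Lv)$. Call a nonempty class $\F$ of nonempty sets of urelements \textit{growing} if for every $A \in \F$ there are $A' \in \F$ and a surjection $f : A' \to A$ in $M$ such that no fiber of $f$ has a linear order in $M$.

\begin{lemma}\label{lemma:nogrowing}
No set in $M$ is growing.
\end{lemma}
\begin{proof}
Suppose $\F \in M$ is growing. In $U$, choose $A_k \in \F$ and witnessing surjections $f_k : A_{k+1} \to A_k$ for $k < \omega$. As $\textup{cf}(\theta) > \omega$, a single $E$ supports all the $f_k$.

Pick $a_0 \in A_0$. Given $a_k$, Lemma \ref{lemma:supports} (2) provides some $a_{k+1}$ in the fiber of $f_k$ over $a_k$ with a coordinate outside $E \cup c(a_k)$. By Lemma \ref{lemma:supports} (1), $c(a_k) \subseteq E \cup c(a_{k+1})$. Thus the sets $c(a_k) - E$ are strictly increasing. Any two members of their union are coordinates of one urelement, so they lie at distinct comparable nodes. These nodes form an infinite chain in $\tr(\F)$. But a small subtree of $T(\Lv)$ has no infinite branch.
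\end{proof}

There is, however, a definable growing class. Let $\LL$ be the class of nonempty sets of urelements that are equinumerous in $M$ to a product $X_1 \times \dots \times X_d$ of live lines with $\nd(X_1) < \dots < \nd(X_d)$, for some $d \geq 1$. By Lemma \ref{lemma:definable}, $\LL$ is definable in $M$ from $\theta$. It contains every live line. We take the bounded formula ``$A$ is a nonempty set of urelements'' to be a conjunct of its definition.

\begin{lemma}\label{lemma:growingclass}
For every $A \in \LL$ there are $A' \in \LL$ and a surjection $f : A' \to A$ in $M$ each of whose fibers is equinumerous in $M$ to a line.
\end{lemma}
\begin{proof}
Given a product of live lines as above, we can always append a live line with a larger node, and the projection from the longer product has fibers as required. So it suffices to show that every such product $X_1 \times \dots \times X_d$ is equinumerous in $M$ to a set of urelements.

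Let $X_k$ differ by a tiny set from $X(a_k, u_k)$, and let $v$ be a child of $u_d$. Call an entry $x_k$ of a tuple $\bar x$ in the product \textit{exceptional} if $x_k \notin X(a_k, u_k)$. The \textit{exceptional part} of $\bar x$ is the partial function $k \mapsto x_k$ on its exceptional entries. The possible exceptional parts can be coded injectively by the ordinals below some $\gamma < \theta$. Send $\bar x$ to the urelement $(v, b, 0)$ which
\begin{itemize}
\item[] (i) agrees with $x_k$ at $u_k$, whenever $x_k$ is not exceptional;
\item[] (ii) has the code of the exceptional part of $\bar x$ as its value at $v$; and
\item[] (iii) has value $0$ elsewhere.
\end{itemize}
This map is injective and has small trace. It is supported by the union of supports of the $X_k$, the sets $c(a_k)$, the coordinates of all exceptional entries, the set $\{v\} \times \gamma$, and the coordinates $(u, 0)$ for $u < v$. So it belongs to $M$.
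\end{proof}

\begin{theorem}\label{thm:notRP-}
$M(\Lv, 1, \sigma) \not\models$ RP$^-$.
\end{theorem}
\begin{proof}
Let $\varphi(\theta)$ say that $\LL$ is nonempty, and that for every $A \in \LL$ there are $A' \in \LL$ and a surjection $f : A' \to A$ such that every $\alpha < \theta$ injects into every fiber of $f$. By Lemma \ref{lemma:supports} (2), every $\alpha < \theta$ injects in $M$ into every line. So $\varphi(\theta)$ holds in $M$ by Lemma \ref{lemma:growingclass}.

Suppose $t \in M$ is transitive, $\theta \in t$ and $t \models \varphi(\theta)$. Let $\F = \{A \in t \mid t \models A \in \LL\}$, which is a set in $M$. The surjections and injections provided by $t$ are genuine. Since $\theta$ is a limit cardinal, all the fibers in question have size at least $\theta$ in $U$. Since $\mu = 1$, a urelement is determined by its coordinates, so each fiber involves at least $\theta$ coordinates. By Lemma \ref{lemma:supports} (2), no fiber has a linear order in $M$. Thus $\F$ is growing, contrary to Lemma \ref{lemma:nogrowing}.
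\end{proof}

\subsection{Collection $\land$ RP$^-$ $\not\to$ RP$^\sim$}
\begin{theorem}\label{thm:notRPsim}
$M(\Lv, \ord, \sigma) \not\models$ RP$^\sim$.
\end{theorem}
\begin{proof}
Let $\varphi(\theta)$ say that $\LL$ is nonempty, and that for every $A \in \LL$ there are $A' \in \LL$, a surjection $f : A' \to A$ and a set $P = A' \times A'$ such that no subset of $P$ linearly orders a fiber of $f$. Lines have no linear order in $M$, by Lemmas \ref{lemma:supports} and \ref{lemma:lines}. So $\varphi(\theta)$ holds in $M$ by Lemma \ref{lemma:growingclass}.

Suppose $\varphi(\theta)$ holds in a supertransitive $t \in M$. Every subset of $P$ in $M$ then belongs to $t$, and being a linear order of a given fiber is a bounded property. Hence $\{A \in t \mid t \models A \in \LL\}$ is growing, contrary to Lemma \ref{lemma:nogrowing}.
\end{proof}

A set that is merely transitive may omit orderings. It can therefore pass off a well-orderable set of urelements as a line, and when $\mu = \ord$ there are enough urelements to imitate the whole model in this way.

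\begin{theorem}\label{thm:RP-}
$M(\Lv, \ord, \sigma) \models$ RP$^-$.
\end{theorem}
\begin{proof}
Suppose $M \models \varphi(x)$, and let $W = \tr(x)$. Choose $\lambda$ with $x \in M_\lambda$ and $M_\lambda \models \varphi(x)$. We define a map $h$ on $\ker(M_\lambda)$. If the node of $a$ is in $W$, let $h(a) = a$. Otherwise write $a = (v, b, \xi)$, let $v \restriction k$ be the longest initial segment of $v$ in $W$, and let
$$h(a) = \big(v \restriction k,\ b \restriction k,\ \lambda + \nu(v,\, b \restriction [k, |v|),\, \xi)\big).$$
Here $\nu$ is a fixed injection of the set of relevant triples into the ordinals. All third entries of urelements in $\ker(M_\lambda)$ are below $\lambda$, so $h$ is injective. Thus $t = h(M_\lambda)$ is a transitive set isomorphic to $M_\lambda$. Since $h(x) = x$, we have $x \in t$ and $t \models \varphi(x)$.

It remains to show that $t \in M$. Its trace lies in $W$. For $g \in \G$, let $g^W$ agree with $g$ at the nodes of $W$ and be the identity elsewhere. By the definition of $h$, we have $g(h(a)) = h(g^W(a))$ for all $a \in \ker(M_\lambda)$. Hence $g(h(y)) = h(g^W(y))$ for all $y \in M_\lambda \cup \{M_\lambda\}$. If $g$ fixes a set of coordinates pointwise, then so does $g^W$. Therefore every support of $y$ supports $h(y)$, and $t$ is hereditarily supported.
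\end{proof}

\subsection{Collection $\land$ RP$^\sim$ $\not\to$ RP}
\begin{theorem}\label{thm:notRP}
$M(\Lw, 1, \sigma) \not\models$ RP.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:definable}, there is a formula $\psi(X, Y, \theta)$ saying that $X$ and $Y$ are live lines and $\nd(X) < \nd(Y)$. Every live line $X$ satisfies $\exists Y \psi(X, Y, \theta)$.

RP allows two formulas to be reflected at once \cite[Section 3]{GY}. So it would give a transitive $t \in M$ that contains $\theta$ and a live line, and reflects both $\psi$ and $\exists Y \psi$. Then for every live line in $t$ there is another in $t$ with a larger node. Hence $\tr(t)$ has an infinite live branch, which is impossible.
\end{proof}

A supertransitive set may still omit urelements. A node labelled $\Dd$ looks live once its children labelled $\ast$ are left out, and small subtrees may have infinite branches of such nodes.

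\begin{theorem}\label{thm:RPsim}
$M(\Lw, 1, \sigma) \models$ RP$^\sim$.
\end{theorem}
\begin{proof}
Suppose $M \models \varphi(x)$, and let $W = \tr(x)$. Choose $\lambda$ with $x \in M_\lambda$ and $M_\lambda \models \varphi(x)$. For $u \in T \cap V_\lambda$, let $\ell'(u) = \Dd$ if $u$ is live and $u \notin W$, and let $\ell'(u) = \lab(u)$ otherwise.

Both $\Lw$ and $\Dd$ permit $\Dd$, and $\Dd$ permits every label that $\Lw$ permits other than $\Lw$ itself. So Lemma \ref{lemma:embeddings} (2) extends the identity on $W$ to an embedding $e : T \cap V_\lambda \to T$ with these labels. The range of $e$ has no live nodes outside $W$, so it is small. By Lemma \ref{lemma:embeddings} (1), $t = e(M_\lambda)$ belongs to $M$. It is transitive and isomorphic to $M_\lambda$. Since $e(x) = x$, we have $x \in t$ and $t \models \varphi(x)$.

Finally, let $y \in M_\lambda$ and let $z \in M$ be a subset of $e(y)$. Then $e^{-1}(z)$ is a hereditarily supported subset of $y$. So it belongs to $M$, and hence to $M_\lambda$. Thus $z \in t$, and $t$ is supertransitive in $M$.
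\end{proof}

\begin{remark}
The embedding $e$ in this proof is $m$-good. By Lemma \ref{lemma:transfer}, applied to its restrictions to small subtrees, $t$ reflects every $\Sigma_m$ formula that is absolute between $M_\lambda$ and $M$. So RP does not follow from Collection even if every true statement holds in a supertransitive set that also reflects any prescribed $\Sigma_m$ formula.
\end{remark}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Main Theorem \ref{main1}]
Take $\sigma = \wf$ if Collection is to hold and $\sigma = \fin$ if it is to fail (Theorem \ref{thm:collection}). For (a), take $M(\Lv, 1, \sigma)$ (Theorem \ref{thm:notRP-}). For (b), take $M(\Lv, \ord, \sigma)$ (Theorems \ref{thm:notRPsim} and \ref{thm:RP-}). For (c), take $M(\Lw, 1, \sigma)$ (Theorems \ref{thm:notRP} and \ref{thm:RPsim}). Each of these models contains all pure sets and satisfies $\ZFU + \DC_\kappa$ by Theorem \ref{thm:ZFU}. Clauses (1) and (2) follow from Theorem \ref{thm:low}, because the companion satisfies $\ZFU + \DC_\kappa + \textup{RP}$ by Theorem \ref{thm:ZFU} and Lemma \ref{lemma:companion}.
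\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Choose $n$ with $\Gamma \subseteq \Sigma_n$. By clause (2) of Main Theorem \ref{main1}, all six models satisfy $\Gamma$, and so do their companions. Together these realize all seven assignments of truth values to the four schemes in which RP implies the others and RP$^\sim$ implies RP$^-$. The models are interpreted in ZFC, so each assignment is consistent with $\ZFU + \DC_\kappa + \Gamma$ if ZF is consistent.

Let $S$ be one of the four schemes, and let $B$ be $\ZFU + \DC_\kappa$ together with the schemes that do not imply $S$. Suppose $B + S$ were equivalent to $B + \Delta$, where $\Delta$ has bounded complexity. Then $\Delta$ consists of theorems of $\ZFU + \DC_\kappa + \textup{RP}$. By the first part, $B + \Delta$ has a model in which $S$ fails, a contradiction.
\end{proof}

The $\DC_\omega$-\textit{scheme} is dependent choice for definable class relations. Under the Axiom of Choice it follows from Collection, by a result of Schlutzenberg. Over ZFU, Collection and the $\DC_\omega$-scheme together imply RP. Both facts can be found in \cite[Section 2]{Yao}.

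\begin{theorem}
Assume ZF is consistent.
\begin{enumerate}
\item $\ZFU + \DC_\kappa + \textup{Collection} + \textup{RP}^\sim$ proves neither RP nor the $\DC_\omega$-scheme.
\item If a sentence $\chi$ together with $\ZFU + \textup{Collection}$ proves RP, then $\chi$ is not a theorem of $\ZFU + \DC_\kappa + \textup{RP}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Main Theorem \ref{main2}, with $\Gamma = \emptyset$ for (1) and $\Gamma = \{\chi\}$ for (2).
\end{proof}

\noindent So no sentence that could replace Tail $\lor$ SVC in the theorem of Glazer and Yao is also necessary for RP. We have not computed the exact level at which the schemes first fail in our models. Nor do we know whether other consequences of choice, such as the Boolean Prime Ideal Theorem, can be added to the base theory in the main theorems.

\end{document}
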